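\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\RG}{R\Gamma}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\ind}[1]{\langle #1\rangle}

\begin{document}

\title{Hilbert space of twisted Chern-Simons-matter theory on $\Sigma_h$\\ and\\ Bott vanishing over moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The partition function of twisted $SU(N)$ Chern-Simons theory with an adjoint multiplet of R-charge zero on $S^1\times\Sigma_h$ is a sum over Bethe roots, and it is also an index over the moduli of bundles. We study the cohomology groups behind this index when the flux $d$ is prime to $N$. Let $j_0$ be the least integer such that $\Omega^p\otimes\Theta^j$ has no higher cohomology on the moduli space of stable bundles for all $p$ and all $j\ge j_0$. For $h\geq 3$ we prove $R(h-1)<j_0\le R(h+1)+9$, where $R$ is the product of the denominators of the two Farey parents of $d/N$. From $j_0$ on, the coefficients of the Bethe sum are, up to sign, dimensions of spaces of twisted holomorphic forms. For $SU(2)$ we prove $j_0=\max(3,h)$. Below this value we find the highest degree that carries cohomology and compute a group in that degree.
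\end{abstract}

\tableofcontents

\section{Introduction}

Chern-Simons theory coupled to one adjoint chiral multiplet can be twisted on the product of a circle and a compact Riemann surface $\Sigma_h$ of genus $h$. The mass of the multiplet gives a deformation parameter $t$. R-charge zero gives model 1 of Okuda and Yoshida \cite{OY2}, and R-charge two gives their model 2. The following is known about the partition functions.

\medskip\noindent
1. Model 1 has the same partition function as the $G/G$ gauged WZW-matter model. For $U(N)$ it is a sum of powers of Bethe norms in the $q$-boson model \cite{OY1,OY2}.

\medskip\noindent
2. The partition function of model 1 is an index over the moduli stack of bundles. The two were matched for $SU(2)$ in \cite{OY2}. For all simply connected groups the index was computed by Teleman and Woodward \cite{TW}.

\medskip\noindent
3. The partition function of model 2 is the equivariant Verlinde formula \cite{GP,AGP,HL}. It counts holomorphic sections over the moduli of Higgs bundles, because the higher cohomology vanishes \cite{HL}.

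\medskip
The vanishing theorem in 3 requires Higgs fields with values in the canonical bundle or in a line bundle of larger degree. It does not apply to model 1, whose index is therefore known only as an alternating sum. Our purpose is to find the levels at which this sum counts states, and to see what goes wrong at lower levels.

Let $h\ge2$ and $N\ge2$, and let $0<d<N$ be prime to $N$. Let $M$ be the moduli space of stable bundles on $\Sigma_h$ of rank $N$ with a fixed determinant $\Xi$ of degree $d$. It is smooth and projective of dimension $n=(N^2-1)(h-1)$. Its Picard group has an ample generator $\Theta$, and $K_M=\Theta^{-2}$ \cite{DN}. In the spirit of \cite{BF}, we define the Hilbert space of model 1 with flux $d$ and level $k=Nj$ to be $\bigoplus_{p,q}H^q(M,\Omega^p\otimes\Theta^j)$. No path integral enters the proofs. The question is when
\begin{equation}\label{bott}
H^q(M,\Omega^p\otimes\Theta^j)=0\qquad\text{for all }q>0\text{ and all }p .
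\end{equation}

This property is called Bott vanishing. It has been studied for surfaces \cite{To} and for quotients of $(\mathbb P^1)^l$ \cite{Tor}. On $M$ it holds for $j\gg0$ by Serre's theorem, which gives no bound. It fails for $j=2$, since $H^1(M,T_M)\ne0$ \cite{NR}. Hitchin constructed further classes at $j=2$ \cite{Hi}, and related Dolbeault cohomology for loop groups is computed in \cite{FGT}. We know of no earlier determination of the least integer $j_0$ such that \eqref{bott} holds for all $j\ge j_0$, or of its growth with $h$.

Define
\[
0<N_+<N,\qquad dN_+\equiv-1 \pmod N,\qquad N_-=N-N_+,\qquad R=N_+N_- .
\]
Thus $N_\pm$ are the denominators of the Farey parents of $d/N$, and $N-1\le R\le N^2/4$. We prove the following for every curve $\Sigma_h$.

\medskip\noindent
1$'$. The vanishing \eqref{bott} holds for all $j\ge R(h+1)+9$.

\medskip\noindent
2$'$. Let $N\geq 3$, $j\ge4$ and $(R-N+1)(h-1)+1<j\le R(h-1)$. Put $p_0=n-R(h-1)-j+1$. Then
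\[
H^{R(h-1)+1-j}(M,\Omega^{p_0}\otimes\Theta^j)\ne0,
\]
and $\Omega^p\otimes\Theta^j$ has no higher cohomology for $p>p_0$.

\medskip\noindent
3$'$. Let $N=2$ and $j\ge3$. Then $H^q(M,\Omega^p\otimes\Theta^j)=0$ for all $p$ and all $q>\max(0,h-j)$. If $j<h$, then
\[
\dim H^{h-j}(M,\Omega^{2h-1-j}\otimes\Theta^j)=2^{2h}(h-1)(j-1).
\]
Hence $j_0=\max(3,h)$.

\medskip\noindent
4$'$. For $j\ge j_0$, the coefficient of $(-t)^p$ in the Bethe sum \eqref{Zd} is $\dim H^0(M,\Omega^p\otimes\Theta^j)$.

\medskip
When $h\ge3$ and $N\geq3$, the value $j=R(h-1)$ is allowed in 2$'$. So for $h\ge3$ and every $N$,
\begin{equation}\label{main}
N_+N_-(h-1)\;<\;j_0\;\le\;N_+N_-(h+1)+9 .
\end{equation}
In particular $j_0/h\to N_+N_-$. The rate depends on the flux, although the dimension and the Fano index of $M$ do not.

Two theorems of Teleman are our main tools: Borel-Weil-Bott over the moduli stack \cite{T1}, and the computation of local cohomology along unstable strata \cite{T2,TW}. They have been combined in work on derived categories of moduli of bundles \cite{LM,Xu}, mostly where the unstable strata contribute nothing. Here the strata do contribute, and we must bound the degrees in which they do so.

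In section \ref{s2} we recall these tools, bound the cohomology over the whole stack, and write the partition function with flux. Section \ref{s3} proves 1$'$. Section \ref{s4} computes the first obstruction and proves 3$'$ and 2$'$. Section \ref{s5} lists what remains open.

\section{Twisted Chern-Simons-matter theory and the moduli stack}\label{s2}

All functors are derived, so $\wedge^a(V[1])=\Sym^a(V)[a]$. A complex \emph{has degree $\le e$} if its cohomology vanishes above $e$. For a family $W$ of bundles on $\Sigma_h$ we write $\ind W=\RG(\Sigma_h,W)[1]$. The canonical bundle of $\Sigma_h$ is $K$.

Let $\fM$ be the stack of all bundles $E$ of rank $N$ with an isomorphism $\det E\cong\Xi$. Its stable locus is a $\mu_N$-gerbe over $M$. Put
\[
T=\ind{\ad E},\qquad \Omega^p=\wedge^pT^\vee,\qquad L=\det\ind E,\qquad \Theta=\det\ind{E\otimes E^\circ},
\]
where $E^\circ$ is a fixed bundle of rank $N$ and degree $N(h-1)-d$. Then $\Theta\cong L^N$ and $\det T\cong\Theta^2$. Throughout we set $m=j-2$. On $M$,
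\begin{equation}\label{swap}
\Omega^p\otimes\Theta^j\cong\wedge^{v}T\otimes\Theta^m,\qquad v=n-p .
\end{equation}
The two sides are different complexes on $\fM$. The left side gives the index, and the right side gives the vanishing.

\subsection{Unstable strata}

A \emph{type} is a sequence $\tau=((r_1,d_1),\dots,(r_\ell,d_\ell))$ with $r_a>0$ and sum $(N,d)$. Let $\fM_\tau$ be the stack of tuples $(E_1,\dots,E_\ell)$ of these ranks and degrees with $\bigotimes_a\det E_a\cong\Xi$. Let $\fM^{ss}_\tau$ be the locus where every block $E_a$ is semistable. We pull complexes back from $\fM$ by $E=\bigoplus_a E_a$. Put
\[
\fn_\tau=\bigoplus_{a<b}\Hom(E_a,E_b),\qquad \nu_\tau=\ind{\fn_\tau},\qquad \delta_{ab}=d_ar_b-d_br_a .
\]
The virtual rank of $\nu_\tau$ is $c_\tau=\sum_{a<b}\bigl(r_ar_b(h-1)+\delta_{ab}\bigr)$. For each \emph{cut} $s=1,\dots,\ell-1$ put
\[
\rho_s=r_1+\dots+r_s,\qquad R_s=\rho_s(N-\rho_s),\qquad
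\delta_s=\sum_{a\le s<b}\delta_{ab}=N(d_1+\dots+d_s)-d\rho_s .
\]
We call $\tau$ \emph{positive} if all $\delta_s>0$. Harder-Narasimhan types are positive.

The \emph{$s$-weight} is the weight for scaling $E_1,\dots,E_s$. For $a\le s<b$, the bundle $\Hom(E_a,E_b)$ has $s$-weight $-1$ and its dual has $s$-weight $1$. The $s$-weights of $\Theta$ and $\det\nu_\tau$ are $-\delta_s$ and $-R_s(h-1)-\delta_s$. Our complexes are invariant under overall scaling. So a summand of nonzero $s$-weight is acted on nontrivially by a central torus and has no cohomology.

The Harder-Narasimhan strata of $\fM_\tau$ are indexed by the refinements $\tau'$ in which each block is replaced by a Harder-Narasimhan type. If $\tau$ is positive, so is $\tau'$. Write $\fn_{\tau'}=\fn_\tau\oplus\fn'$ and $c'=c_{\tau'}-c_\tau$. We use the following result \cite{T2}, \cite[\S1]{TW}.

\medskip\noindent
\textbf{Local cohomology.} \emph{Let $F$ be a line bundle of positive level on $\fM_\tau$, tensored with Schur functors of index complexes and of fibres of bundles associated with the $E_a$. The local cohomology of $F$ along the stratum $\tau'$ has a finite filtration whose associated graded is}
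\begin{equation}\label{loc}
\RG\Bigl(\fM^{ss}_{\tau'},\,F\otimes\det\ind{\fn'}[-c']\otimes\Sym\ind{\fn'}\otimes\Sym\bigl(\ind{\fn'^\vee}^\vee\bigr)\Bigr).
\end{equation}
\emph{Only finitely many strata contribute. The same holds when the points at which the fibres are taken move over $\Sigma_h^w$, and then the direct image to $\Sigma_h^w$ has coherent cohomology.}

\subsection{Cohomology over the whole stack}

The second result we use is \cite[Theorem 0]{T1}.

\medskip\noindent
\textbf{Borel-Weil-Bott.} \emph{On the stack of $SL_r$-bundles, tensor $L^k$, $k\ge0$, with fibres at distinct points of the bundles associated with dominant weights $\lambda_i$. The cohomology is zero or lies in the single degree $\sum_i l(\lambda_i)$, where}
\[
l(\lambda)=\sum_{\alpha>0}\Bigl\lfloor\frac{(\lambda+\rho,\alpha)}{k+r}\Bigr\rfloor .
\]
Here $\rho$ is the Weyl vector. Since $(\rho,\alpha)\le r-1$, we have
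\begin{equation}\label{len}
l(\lambda)\le\frac{1}{k+1}\sum_{\alpha>0}(\lambda,\alpha).
\end{equation}

The theorem holds for a fixed determinant of any degree $0\le d'<r$. To see this, consider the Hecke stack of inclusions $E'\subset E$ whose quotient is a $d'$-dimensional vector space at a further point $z$. It is a Grassmannian bundle over the stack of the $E$, and also over the stack of the $E'$, which is isomorphic to the stack of $SL_r$-bundles. The line bundle $L$ for $E$ equals $L\otimes\cO(1)$ for $E'$. So the change of determinant amounts to one more insertion at $z$, whose weight has level $k$ and hence $l=0$.

A \emph{block bundle} is $\Hom(E_a,E_b)$, with $a=b$ allowed, twisted by a fixed line bundle on $\Sigma_h$. Its \emph{height} is $r_a+r_b-2$.

\begin{lemma}\label{L1}
Let $m\ge2$, or $m\ge1$ and $N=2$. Let $W_1,\dots,W_w$ be block bundles. Let $Y$ be a tensor product of fibres of block bundles at fixed points, of total height $\hgt$. Then
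\[
\RG\Bigl(\fM_\tau,\ \Theta^m\otimes\det\nu_\tau\otimes Y\otimes\bigotimes_{i=1}^w\ind{W_i}\Bigr)
\quad\text{has degree }\le\frac{\hgt}{mN+1}.
\]
\end{lemma}

\begin{proof}
First let $w=0$. Let $A$ be the abelian variety of topologically trivial bundles for the connected centre of the Levi subgroup $S(\prod_a GL_{r_a})$. Let $\fM_a$ be stacks of bundles of type $(r_a,d_a)$ with fixed determinants whose product is $\Xi$. Twisting gives a map $A\times\prod_a\fM_a\to\fM_\tau$. It is a composite of a torus torsor, a finite gerbe and a finite \'etale cover. So $\cO$ is a summand of its direct image, and we may compute on the product.

There $\Theta^m\otimes\det\nu_\tau$ is the external product of an ample line bundle on $A$ and the line bundles $L^{mN+N-r_a}$. The fibres in $Y$ change the first factor only by numerically trivial line bundles, so $A$ contributes in degree zero. Suppose the fibres at one point have total height $\hgt_z$. Every irreducible constituent $(\lambda_a)$ of their product satisfies $\sum_a\sum_{\alpha>0}(\lambda_a,\alpha)\le\hgt_z$. By \eqref{len}, this point contributes at most $\hgt_z/(mN+1)$ to the degree.

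For general $w$, the complex is $\RG(\Sigma_h^w,\mathcal V)[w]$, where $\mathcal V$ is the direct image of $\Theta^m\otimes\det\nu_\tau\otimes Y\otimes(W_1\boxtimes\dots\boxtimes W_w)$. It has coherent cohomology. It can be computed on an open substack of finite type, so it commutes with base change. Its derived fibres are therefore of the kind just treated.

Suppose that $w_z\geq1$ of the moving points lie at $z$. They add at most $(2N-2)w_z$ to the height, and $2N-2<mN+1$ by hypothesis. If $z$ is one of the fixed points, they add at most $w_z$ to the bound on the degree. If it is not, the contribution of $z$ is an integer less than $w_z$, hence at most $w_z-1$. In both cases this is the codimension imposed in $\Sigma_h^w$ by the coincidence.

By Nakayama's lemma, the support of $\mathcal H^i(\mathcal V)$ thus has codimension at least $i-\hgt/(mN+1)$. Grothendieck's vanishing theorem now shows that $\RG(\Sigma_h^w,\mathcal V)$ has degree $\le w+\hgt/(mN+1)$.
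\end{proof}

Symmetric and exterior powers are summands of tensor powers, and $\ad E$ is a summand of a sum of block bundles. So the lemma applies to them as well. In particular, for the same $m$,
\begin{equation}\label{stack}
H^q(\fM,\wedge^vT\otimes\Theta^m)=0\qquad(q>0,\ v\ge0).
\end{equation}

\subsection{The partition function with flux}

This subsection only assembles known results. Let $\tau$ be a Harder-Narasimhan type. On $\fM_\tau^{ss}$, the part of $T^\vee$ of positive $s$-weight is a vector bundle of rank $R_s(h-1)+\delta_s$. For $F=\Omega^p\otimes\Theta^j$ with $j\geq 1$, all $s$-weights in \eqref{loc} are therefore at most $-j\delta_s<0$. Hence $F$ has the same cohomology on $\fM$ and on $M$, as in \cite{T2}.

Let $\mathcal B$ be the set of solutions, up to permutation, of the $q$-boson Bethe equations
\[
Y_1=\dots=Y_N,\qquad Y_a=x_a^{k+N}\prod_{b\ne a}\frac{1-tx_b/x_a}{1-tx_a/x_b},\qquad \prod_ax_a=1 .
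\]
The $x_a$ are power series in $t$ with distinct constant terms. With $\partial_a=x_a\,\partial/\partial x_a$, put
\[
\mathsf H(x)=(1-t)^{N-1}\prod_{a\ne b}\frac{1-tx_a/x_b}{1-x_a/x_b}\ \det_{1\le a,b<N}\Bigl[(\partial_b-\partial_{b+1})\log\frac{Y_a}{Y_{a+1}}\Bigr].
\]
By \cite[\S6]{TW}, the index of $\sum_p(-t)^p\Omega^p\otimes L^k$ on the stack of $SL_N$-bundles, with a representation $U$ inserted at one point, is $\sum_{x\in\mathcal B}\mathsf H(x)^{h-1}\operatorname{Tr}_U(x)$.

Now push the class $\sum_p(-t)^p\Omega^p\otimes\Theta^j$ of the Hecke stack down its two Grassmannian fibrations. On $\fM$ the fibre gives the Gaussian binomial coefficient. On the other side it gives the Hall-Littlewood polynomial $P_{(k^d)}$ \cite[III (2.2)]{Mac}, up to the inversion $x\mapsto x^{-1}$, which preserves $\mathcal B$ and $\mathsf H$. We obtain
\begin{equation}\label{Zd}
\sum_p(-t)^p\chi(M,\Omega^p\otimes\Theta^j)=\binom{N}{d}_{\!t}^{-1}\sum_{x\in\mathcal B}\mathsf H(x)^{h-1}P_{(k^d)}(x;t),\qquad k=Nj .
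\end{equation}
The right side is a one-point function of Wilson loops in model 1. Statement 4$'$ follows from \eqref{Zd} and the definition of $j_0$.

\section{Vanishing of higher cohomology}\label{s3}

We compare $M$ with $\fM$, then compare each $\fM_\tau^{ss}$ that occurs with $\fM_\tau$, and so on. This resembles the inversion of the Harder-Narasimhan recursion for Betti numbers \cite{Za}. The types that arise are positive, but they need not be Harder-Narasimhan types.

\subsection{A counting inequality}

Let $\tau$ be positive with $\ell\ge2$. Choose a cut $s_*$ at which $\delta_s$ is largest, and put $D=\delta_{s_*}$ and $R_*=R_{s_*}$. Let $S$ be the sum of $r_ar_b$ over the pairs $a<b$ that lie on the same side of $s_*$.

\begin{lemma}\label{L2}
We have $R_*+2S\le RD$. Also $R_s\le R\delta_s$ for every cut $s$.
\end{lemma}

\begin{proof}
From $\delta_s\equiv-d\rho_s$ we get $\rho_s\equiv\delta_sN_+\pmod N$. Identify $\mathbb Z/N$ with $\{0,\dots,N-1\}$, divided into consecutive blocks of sizes $r_a$. Consider the arcs
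\[
I_i=\{(i-1)N_+,\dots,iN_+-1\}\subset\mathbb Z/N,\qquad i=1,\dots,D .
\]
Each arc separates exactly $R$ unordered pairs of elements. The first $\delta_s$ arcs cover all $x<\rho_s$ equally often, and they cover all $x\ge\rho_s$ once less.

It follows that two elements in different blocks are separated by some arc. Two elements on the same side of $s_*$ are covered equally often by all $D$ arcs, so an even number of arcs separates them. Thus each of the $S$ pairs is separated at least twice, and each of the $R_*$ pairs at least once. This proves the first inequality. The second is the first one for the type with the single cut $s$.
\end{proof}

\subsection{Truncated complexes}

For the rest of this section let $j\ge R(h+1)+9$. Fix a divisor $\Gamma$ of two distinct points and a reduced divisor $\Gamma'\in|K+\Gamma|$. Put $B=\ind{\ad E(-\Gamma)}$. Restriction to these divisors and Serre duality give exact triangles
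\[
B\to T\to\ad E|_\Gamma[1],\qquad\qquad
\ind{\fn(-\Gamma)}[-1]\to\ind{\fn^\vee}^\vee\to\fn\otimes K|_{\Gamma'},
\]
for any sum $\fn$ of block bundles. They give two filtrations:
\begin{align}
\wedge^vT&\quad\text{has pieces}\quad\wedge^\alpha B\otimes\Sym^\beta(\ad E|_\Gamma)[\beta],\qquad \alpha+\beta=v,\label{f1}\\
\Sym\bigl(\ind{\fn^\vee}^\vee\bigr)&\quad\text{has pieces}\quad\wedge^i\ind{\fn(-\Gamma)}[-i]\otimes\Sym^e(\fn\otimes K|_{\Gamma'}).\label{f2}
\end{align}
For a positive type $\tau$ and exponents with $\alpha+\beta\le n$, define
\begin{align*}
F_\tau={}&\Theta^m\otimes\det\nu_\tau[-c_\tau]\otimes\wedge^\alpha B\otimes\Sym^\beta(\ad E|_\Gamma)[\beta]\\
&\otimes\Sym^\sigma\nu_\tau\otimes\wedge^i\ind{\fn_\tau(-\Gamma)}[-i]\otimes\Sym^e(\fn_\tau\otimes K|_{\Gamma'}).
\end{align*}
We claim that
\begin{equation}\label{claim}
\RG(\fM^{ss}_\tau,F_\tau)\ \text{ has degree }\le0 .
\end{equation}
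By \eqref{swap} and \eqref{f1}, the case $\ell=1$ of the claim implies 1$'$.

We use descending induction on $\ell\le N$. Split $\ad E$ into its off-diagonal blocks and its diagonal part, and split $\fn_\tau$ into its blocks. Distributing the exponents writes $F_\tau$ as a direct sum of \emph{monomials}. Let $F$ be one of them.

Apply \eqref{loc} to an unstable stratum $\tau'$ of $\fM_\tau$, and then apply \eqref{f2} to $\fn'$. Since $\fn_{\tau'}=\fn_\tau\oplus\fn'$, the local cohomology of $F$ is filtered by direct summands of complexes $\RG(\fM^{ss}_{\tau'},F_{\tau'})$. These have degree $\le0$ by induction. If $\ell=N$ there are no unstable strata.

It is therefore enough to show that $\RG(\fM_\tau,F)$ has degree $\le0$. In doing so we may assume that all $s$-weights of $F$ are zero and that $F$ is not zero on $\fM_\tau^{ss}$, since otherwise $F$ contributes nothing to \eqref{claim}. For $\ell=1$, Lemma \ref{L1} gives the bound $-\beta+(2N-2)\beta/(mN+1)\le0$.

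\subsection{The degree of a monomial}

Let $\ell\ge2$. Factors of $s$-weight $1$ occur only in $\wedge^\alpha B$ and $\Sym^\beta(\ad E|_\Gamma)$. Call their numbers $\alpha_s$ and $\beta_s$. Let $w_s$ be the number of factors of $s$-weight $-1$ in all the symmetric and exterior powers. The condition of weight zero reads
\begin{equation}\label{wt}
\alpha_s+\beta_s=R_s(h-1)+(j-1)\delta_s+w_s .
\end{equation}

\paragraph{The slopes are close together.}
The left side of \eqref{wt} is at most $n$, and $j-1>(N-1)(h+1)$. Hence $\delta_s<N+1$. Since $N$ does not divide $\delta_s$, we get $0<\delta_s<N$, that is, $d_1+\dots+d_s=\lceil d\rho_s/N\rceil$. It follows that $0\le d_a\le r_a$ and $|\delta_{ab}|\le r_ar_b$.

On $\fM_\tau^{ss}$ the bundles $\Hom(E_a,E_b)(-\Gamma)$ therefore have no sections. So $\ind{\Hom(E_a,E_b)(-\Gamma)}$ is a vector bundle there, of rank $r_ar_b(h+1)+\delta_{ab}$. As $F$ is not zero on $\fM_\tau^{ss}$, none of its exterior powers exceeds the corresponding rank.

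\paragraph{The exponents.}
In particular $\alpha_s\le R_s(h+1)-\delta_s$. Then \eqref{wt} gives
\begin{equation}\label{beta}
\beta\ge j\delta_s-2R_s+w_s\ge w_s ,
\end{equation}
where the last step uses Lemma \ref{L2} and $j\geq 2R$. Write $i=i_1+i_2$, where $i_1$ counts the factors whose pair of blocks crosses $s_*$. Then
\begin{equation}\label{ranks}
i_1\le w_{s_*},\qquad i_1\le R_*(h+1)+D,\qquad i_2\le(h+2)S,\qquad c_\tau\le(h-1)R_*+D+hS .
\end{equation}

\paragraph{The height.}
The fibres in $\Sym^\beta$ have total height at most $(2N-2)\beta$. A factor $\Hom(E_a,E_b)$ of $\Sym^e$ has weight $-1$ at the cuts $a$ and $b-1$. By \eqref{beta}, at most $\beta$ of these factors have a given source, and at most $\beta$ have a given target. Their total height is thus at most $2\beta\sum_a(r_a-1)$. Altogether $\hgt\le4N\beta$.

\paragraph{Conclusion.}
By Lemma \ref{L1}, the degree of $\RG(\fM_\tau,F)$ is at most
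\[
c_\tau+i_1+i_2-\beta+4\beta/m .
\]
This decreases with $\beta$. By \eqref{beta} and \eqref{ranks} we have $\beta\ge\beta_*:=jD-2R_*+i_1$, and
\[
\beta_*\le(j+1)D+(h-1)R_*\le\bigl(j+1+(h-1)R\bigr)D\le2mD .
\]
Using \eqref{ranks} and then Lemma \ref{L2}, the degree is at most
\begin{align*}
c_\tau+i_2+2R_*-jD+8D&\le(h+1)(R_*+2S)+(9-j)D\\
&\le\bigl(R(h+1)+9-j\bigr)D\ \le\ 0 .
\end{align*}
This proves \eqref{claim}, and with it 1$'$.

\section{Higher cohomology below the threshold}\label{s4}

In this section $j\ge4$, or $j\ge3$ and $N=2$. Put $F=\wedge^vT\otimes\Theta^m$. By \eqref{stack},
\begin{equation}\label{shift}
H^q(M,F)\cong H^{q+1}_{\rm un}(\fM,F)\qquad(q\ge1),
\end{equation}
where the right side is cohomology with supports in the unstable locus.

\subsection{The first obstruction}

On the stratum $\tau$ write $T=\nu^+\oplus T_0\oplus\nu$, with $\nu=\nu_\tau$ and $\nu^+=\ind{\fn_\tau^\vee}$. The summands of \eqref{loc} are
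\begin{equation}\label{pieces}
\Theta^m\otimes\det\nu[-c_\tau]\otimes\wedge^\alpha\nu^+\otimes\wedge^{\alpha_0}T_0\otimes\wedge^{\alpha_-}\nu\otimes\Sym^\sigma\nu\otimes\Sym^{\sigma'}(\nu^{+\vee}),
\end{equation}
with $\alpha+\alpha_0+\alpha_-=v$. Weight zero requires $\alpha\ge R_s(h-1)+(j-1)\delta_s$ at every cut.

Suppose that $\tau$ has two blocks, each of coprime rank and degree. Then $\fM_\tau^{ss}$ is a gerbe over a smooth projective variety $Z$ that carries universal bundles, and summands of weight zero can be computed on $Z$. Represent $\nu^+$ by a map of vector bundles $V_1\to V_0$ in degrees $-1,0$. Put $\varrho=\operatorname{rk}V_0-\operatorname{rk}V_1$. Let $P$ be the zero scheme of $\cO(-1)\to V_0$ in the bundle $\mathbb P(V_1)$ of lines, with projection $\pi:P\to Z$. It parametrizes nonzero maps $f:E_2\to E_1$ up to scale.

If $P$ has the expected dimension $\dim Z-\varrho-1$, then
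\begin{equation}\label{EN}
\wedge^\alpha\nu^+\cong R\pi_*\cO_P(\varrho-\alpha)\otimes\det\nu^+\,[\alpha-\varrho-1]\qquad(\alpha>\varrho).
\end{equation}
This is the usual Eagon-Northcott construction \cite{We}. Twist the Koszul resolution of $\cO_P$ by $\cO(\varrho-\alpha)$. Each term then has only a top direct image. After tensoring with $\det\nu^+$, these images are the terms $\Sym^iV_1\otimes\wedge^{\alpha-i}V_0$ of $\wedge^\alpha\nu^+$, placed in degree $\alpha-\varrho-1-i$.

Exactly one unstable type has $\delta_s=1$ at all its cuts. It is $((N_+,d_+),(N_-,d_-))$, where $d_+N_--d_-N_+=1$. Its codimension is $c=R(h-1)+1$, and $\varrho=c-2$. It does not contribute for $v<v_0:=c+m$. For $v=v_0$ it contributes only the summand with $\alpha=v_0$.

Every other stratum has a cut with $\delta_s\ge2$, and so needs $v\ge(N-1)(h-1)+2(j-1)$. This exceeds $v_0$ when
\begin{equation}\label{range}
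j-1>(R-N+1)(h-1).
\end{equation}
Assume \eqref{range}, and put $p_0=n-v_0$. Then $\Omega^p\otimes\Theta^j$ has no higher cohomology for $p>p_0$. We check below that $P$ has the expected dimension. Since $v_0-\varrho=j$, equations \eqref{shift} and \eqref{EN} give, for $j<c$,
\begin{equation}\label{first}
H^{c-j}(M,\Omega^{p_0}\otimes\Theta^j)\cong H^0(P,\cP),\qquad
\cP=\Theta^m\otimes\det\nu\otimes\det\nu^+\otimes\cO_P(-j).
\end{equation}

\subsection{$SU(2)$ case}

Here $R=1$, and \eqref{range} always holds. The strata are labelled by odd numbers $\delta=d_1-d_2>0$. They have $c_\tau=h-1+\delta$ and $\varrho=h-1-\delta$. The scheme $P$ consists of a line bundle $E_1$ and an effective divisor $\Delta$ with $E_1^2\cong\Xi(\Delta)$. It is an \'etale cover of $\Sym^\delta\Sigma_h$ of degree $2^{2h}$, so it has the expected dimension $\delta$.

For $\delta=1$, $P$ is a curve. Put $\kappa=\Theta\otimes\cO_P(-1)$. Since $\det T_0$ is trivial, $\Theta^2=\det\nu\otimes\det\nu^+$ and $\cP=\kappa^j$. Normalize the universal bundles so that $\Hom(E_2,E_1)=\cO(\Delta)$, where $\Delta$ is the graph of $P\to\Sigma_h$. Then $\cO_P(-1)$ and $\det\nu$ are trivial, while $\det\nu^+=\cO(-\Delta)|_\Delta=K_P$. Thus $\kappa^2\cong K_P$. For $j\ge3$, Riemann-Roch gives
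\begin{equation}\label{RR}
H^1(P,\cP)=0,\qquad \dim H^0(P,\cP)=2^{2h}(h-1)(j-1).
\end{equation}
With \eqref{first}, this proves the dimension formula in 3$'$.

Next we bound all the summands \eqref{pieces}. Weight zero means $\alpha-\varrho=j\delta+\alpha_-+\sigma+\sigma'$. By \eqref{EN}, each summand is the direct image of a complex on $P$. The factor $\Sym^{\sigma'}(\nu^{+\vee})$ has degree $\le\sigma'$, and the powers of $T_0$ and $\nu$ have degree $\le0$. So this complex has degree at most
\[
c_\tau-(\alpha-\varrho-1)+\sigma'=h-(j-1)\delta-\alpha_--\sigma .
\]
Its cohomology over $P$ then has degree at most $h-(j-2)\delta-\alpha_--\sigma$.

This bound is at most $h-j+1$ unless $\delta=1$ and $\alpha_-=\sigma=0$. In that case the only possible group in degree $h-j+2$ is $H^1$ of the top cohomology sheaf. On $P$ we have $\mathcal H^1(\nu^{+\vee})=\cO_P(1)$, and $T_0$ is a constant complex. So the top sheaf is a sum of copies of
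\[
\cP\otimes\cO_P(-\sigma')\otimes\wedge^{\sigma'}\cO_P(1),
\]
which is $\cP$ or zero. Its $H^1$ vanishes by \eqref{RR}.

Hence $H^i_{\rm un}(\fM,F)=0$ for $i>h-j+1$, and \eqref{shift} gives the vanishing in 3$'$. Since \eqref{bott} fails at $j=2$, we conclude that $j_0=\max(3,h)$.

\paragraph{Comparison with the Bethe roots.}
The following check is not needed for the proof. Put $x=(u,u^{-1})$. The Bethe equation becomes $u^{k}(u^2-t)=\epsilon(1-tu^2)$ with $\epsilon=\pm1$. It gives $P_{(k)}=-\epsilon(1+t)$, so \eqref{Zd} equals $-\sum\epsilon\,\mathsf H^{h-1}$.

As $t\to\infty$, four roots form two-strings with $u^2\sim t$. For these, the leading terms even and odd in $\epsilon$ are $\mathsf H\sim-4t^2\bigl(1-\epsilon(j-1)t^{1-j}\bigr)$. Their total contribution begins with
\[
(-1)^{h-1}\,2^{2h}(h-1)(j-1)\,t^{2h-1-j}.
\]
This is exactly the contribution of the group in 3$'$ to the index.

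\subsection{$SU(N)$ case}

Let $N\ge3$. To prove 2$'$ we must show that $P$ has the expected dimension and that $H^0(P,\cP)\ne0$. Dualizing the bundles exchanges $N_+$ and $N_-$, so we may assume $N_+>N_-$. Write $E_\pm$ for the two blocks, and put $(N_0,d_0)=(N_+-N_-,d_+-d_-)$.

\paragraph{The variety $P$.}
The slopes $\mu_-<\mu_+<\mu_0$ form two pairs of Farey neighbours. A fraction strictly between two neighbours has denominator at least the sum of theirs.

Let $f:E_-\to E_+$ be nonzero. Its image has slope in $[\mu_-,\mu_+]$ and rank at most $N_-$. So the slope is $\mu_-$, and $f$ is injective. The image is saturated because $\mu_-+1/N_->\mu_+$. Let $E_0$ be the cokernel. A quotient bundle of $E_0$ of smaller rank has slope greater than $\mu_+$, and hence greater than $\mu_0$. So $E_0$ is stable.

Conversely, let $E_+$ be a nonsplit extension of a stable $E_0$ by a stable $E_-$. Consider the additive function $N_+\deg-\,d_+\operatorname{rk}$. It is at most $-1$ on nonzero subsheaves of $E_-$, at most $0$ on proper subsheaves of $E_0$, and equal to $1$ on $E_0$. A subsheaf of $E_+$ on which it is positive would split the extension. So $E_+$ is stable.

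Both constructions work in families. Hence $P$ is the projective bundle with fibres $\mathbb P\operatorname{Ext}^1(E_0,E_-)$ over
\[
Z'=\{(E_-,E_0)\ \text{stable}:\ (\det E_-)^2\otimes\det E_0\cong\Xi\}.
\]
Its dimension is $(N_+^2+N_-^2-R-1)(h-1)+1$, which is the expected one. The map $P\to J=\Pic^{d_-}(\Sigma_h)$ given by $\det E_-$ is smooth with simply connected fibres. So every numerically trivial line bundle on $P$ comes from $\Pic^0(J)\cong\Pic^0(\Sigma_h)$.

\paragraph{The class of $\cP$.}
Normalize the universal bundles on $P$ so that $\cO_P(-1)$ is trivial. Put $W=\Hom(E_-,E_0)$, which has degree one on $\Sigma_h$. Define the numerical classes
\[
\theta_-=\tfrac12c_1\ind{\End E_-},\qquad \theta_0=\tfrac12c_1\ind{\End E_0},\qquad
\eta=\tfrac12\bigl(c_1\ind W+c_1\ind{W^\vee}\bigr).
\]
In $K$-theory $E_+=E_-+E_0$. Hence $c_1(\Theta)=2\eta+4\theta_-+\theta_0$ and $c_1(\nu)+c_1(\nu^+)=2\eta+4\theta_-$. This gives
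\begin{equation}\label{class}
c_1(\cP)=(2j-2)\eta+(4j-4)\theta_-+(j-2)\theta_0 .
\end{equation}

\paragraph{Sections of class $\eta$.}
For an effective divisor $\Delta$ of degree $h-1$, put $\mathcal H_\Delta=\det\ind{W\otimes K(-\Delta)}$. By Riemann-Roch and Serre duality its class is $\eta$. The extension class defines a map
\[
\RG(W\otimes K(-\Delta))\to\RG(W\otimes K)\to\cO_P .
\]
The cone of the composite has virtual rank zero, so its determinant is a section of $\mathcal H_\Delta$.

By Hirschowitz's theorem, the tensor product of two general bundles is nonspecial \cite[Theorem 1.2]{RT}. The determinant condition in $Z'$ is no obstacle, because it can be met by twisting $E_-$ and $E_0$ by the same line bundle. At a general point of $Z'$ we thus have $h^0(W\otimes K(-\Delta))=1$ and $h^1=0$. A general extension class is nonzero on this line. So the section of $\mathcal H_\Delta$ is not zero.

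Up to a line bundle from $P$, $\det W$ is $\Xi^{N_-}\otimes(\det E_-)^{-N}$. Hence $\mathcal H_\Delta\otimes\mathcal H_{\Delta'}^{-1}$ corresponds to $\pm N(\Delta-\Delta')$ in $\Pic^0(\Sigma_h)$. Sums of two such divisors fill $\Pic^{2h-2}(\Sigma_h)$. Therefore \emph{every} line bundle of class $(2j-2)\eta$ has a nonzero section.

\paragraph{The remaining class.}
The line bundle $\mathcal G=\cP\otimes\mathcal H_\Delta^{2-2j}$ has class $(4j-4)\theta_-+(j-2)\theta_0$, so it comes from $Z'$. Let $M_-$ and $M_0$ be moduli spaces of the two types, with fixed determinants satisfying the condition in $Z'$. The map
\[
M_-\times M_0\times\Pic^0(\Sigma_h)\to Z',\qquad (E_-,E_0,\xi)\mapsto(E_-\otimes\xi^{N_0},\,E_0\otimes\xi^{-2N_-})
\]
is an \'etale cover with abelian Galois group. After a twist from $\Pic^0(J)$, the pullback of $\mathcal G$ is $\Theta^{4j-4}\boxtimes\Theta^{j-2}\boxtimes\cO$. This has a nonzero section, because theta bundles are effective \cite{DN}.

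The direct image of $\cO$ under the cover is a sum of torsion line bundles. So some line bundle $\mathcal G'$ numerically equivalent to $\mathcal G$ has a nonzero section. By \eqref{class}, $\cP\otimes\mathcal G'^{-1}$ has class $(2j-2)\eta$ and has one too. Hence $H^0(P,\cP)\ne0$. With \eqref{first}, this proves 2$'$ and completes the proof of \eqref{main}.

\section{Summary}\label{s5}

We have refined the index formula for model 1 to statements about the individual cohomology groups. With flux prime to $N$, the Bethe sum counts twisted holomorphic forms from the level $k=Nj_0$ on, and $j_0$ equals $N_+N_-h$ up to an error independent of the genus. In particular the coefficients of the Bethe sum alternate in sign in this range. The obstruction just below the threshold comes from the Harder-Narasimhan stratum of the Farey parents. For $SU(2)$ the threshold is exact, and the dimension of the obstruction is visible in the two-string Bethe roots.

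Two questions are left open. For $N\ge3$, the bounds \eqref{main} leave an interval of length $2R+8$ for $j_0$. The $SU(2)$ result suggests that $j_0=R(h-1)+1$ for $h\geq3$, but we have not proved this. We have also not treated fluxes that share a factor with $N$, including flux zero. There the stack has strictly semistable points, and \eqref{swap} is not available.

\end{document}
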